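\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{hyperref}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\divisor}{div}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\Mbar}{{\overline{M}}}
\newcommand{\Mlab}{\calM_n^{\mathrm{lab}}(\RR^r,\Delta)}
\newcommand{\psit}{\psi^{\mathrm{tr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A direct comparison of tropical and classical descendants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
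  Rau proved that the rational tropical descendant invariants of $\PP^1$,
  $\PP^2$ and $\PP^1\times\PP^1$ equal the classical ones if every Psi-class
  is attached to a point condition. We give a short proof, valid for every
  product $X$ of projective spaces. The tropical invariant is an intersection
  number of boundary divisors on a blow-up of $\Mbar_{0,N}\times X$, and a
  local stability argument transfers this number to the space of ordinary
  stable maps. The proof needs no recursions, no logarithmic geometry and no
  multiplicities of tropical curves.
\end{abstract}

\maketitle

\section*{Introduction}

Tropical descendant invariants are degrees of products of piecewise linear
functions on a fan which parametrizes rational tropical curves in $\RR^r$.
The main theorem of Rau's article \cite[subsection 5.4]{Rau16}, which extends
the result of Markwig and Rau for the plane \cite{MR09}, is the equality
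\[
  \frac{1}{\Delta!}
  \langle\tau_{a_1}(C_1)\cdots\tau_{a_n}(C_n)\rangle_\Delta^{\RR^r}
  =\langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)\rangle_\beta^X
\]
for $X=\PP^1$, $\PP^2$ and $\PP^1\times\PP^1$, provided that $a_k=0$ whenever
$\dim C_k>0$. We know of two approaches to it.
\begin{itemize}
  \item
    In \cite{MR09,Rau16} both sides are shown to obey the same recursions.
    This takes tropical string and divisor equations, a splitting lemma, and
    a classification of the unbounded deformations of plane tropical curves.
  \item
    One can pass through logarithmic invariants. Ranganathan \cite{Ran17}
    identified the space of rational logarithmic stable maps to a toric
    variety $X$ with a toroidal modification of $\Mbar_{0,N}\times X$ (see
    also \cite{RW20}). A.~Gross \cite{Gr18} combined this with his
    intersection theory on cone complexes to equate tropical and logarithmic
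    descendants. Mandel and Ruddat \cite{MaRu20} proved such a correspondence
    by degenerating $X$. They also showed that logarithmic Psi-classes are
    pulled back from $\Mbar_{0,N}$, and compared logarithmic with ordinary
    invariants \cite[proposition 3.4 and section 5]{MaRu20}.
\end{itemize}
Earlier geometric comparisons of Psi-classes are due to Katz \cite{Ka12} for
$\Mbar_{0,N}$ and to Cavalieri, Markwig and Ranganathan \cite{CMR17} for
relative maps to $\PP^1$. For counts of irreducible rational curves with
incidence or cross-ratio conditions, proofs without logarithmic geometry were
given in \cite{Gr16,Ty17}.

In theorem \ref{main} we prove the above equality for all products of
projective spaces. Our aim is the simpler proof, and we claim no novelty for
the statement. The closest work is \cite{Gr18} together with \cite{MaRu20}.
The idea of modifying $\Mbar_{0,N}\times X$ is Ranganathan's. Lemma
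\ref{weights} is an elementary case of the principle of \cite{Ka12,Gr18} that
tropical products compute products of boundary divisors, and proposition
\ref{tropicalintegral} is the counterpart of Gross's correspondence theorem.

The simplification is that \emph{the modification does not have to be a
moduli space}. Any sufficiently fine sequence of blow-ups of codimension two
strata will do, because the result can be compared with ordinary stable maps
on the closure of a graph. There, one application of stability shows that the
two cotangent lines at a marked point agree as long as that point is mapped to
the torus (lemma \ref{cotangent}). This lemma replaces the construction of the
logarithmic moduli space, its identification with a toroidal modification,
the study of its Psi-classes and the return to ordinary invariants. Since the
blow-ups are smooth, no theory of tropicalization is needed either. We quote
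only foundational facts on tropical cycles, toric varieties, stable curves and
stable maps, and we use no result of \cite{MR09,Rau16} and no correspondence
theorem.

Section \ref{intersection} contains two lemmas on fans. They are applied to
abstract curves in section \ref{abstractcurves} and to parametrized curves in
section \ref{parametrized}. Section \ref{comparison} treats stable maps and
concludes the proof.

\section{Intersection theory on fans}\label{intersection}

In this section we translate tropical products on a unimodular fan into
products of divisors. Varieties are defined over $\CC$, and Chow groups have
rational coefficients.

\subsection{Tropical products}

By a \emph{fan} we mean a pure-dimensional fan $\Sigma$ whose cones are spanned
by parts of lattice bases and which is balanced with all weights $1$. Its
\emph{generators} are the primitive vectors of its rays. A \emph{function on
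$\Sigma$} is a function on its support which is linear on each cone and
rational on the generators. Linear forms are taken to be rational.

We use the tropical intersection product of \cite{AR10}, allowing rational
slopes. Let $Z$ be a cycle given by weights $\omega_Z$ on the $d$-dimensional
cones of $\Sigma$ and let $\varphi$ be a function on $\Sigma$. The cycle
$\varphi\cdot Z$ is given by weights on the cones $\sigma$ of dimension $d-1$.
It does not change when a linear form is added to $\varphi$, and if
$\varphi|_\sigma=0$, its definition reads
\begin{equation}\label{product}
  \omega_{\varphi\cdot Z}(\sigma)
  =\sum_u\varphi(u)\,\omega_Z(\langle\sigma,u\rangle).
\end{equation}
Here $u\notin\sigma$ runs through the generators which together with $\sigma$
span a cone $\langle\sigma,u\rangle$ of $\Sigma$. Iterated products are
commutative, multilinear and unaffected by subdivisions.

Incidence conditions are cycles $C=h_1\cdots h_l\cdot\RR^r$, where the $h_i$
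are piecewise integer affine, or integer combinations of such cycles. (This
includes all cycles in $\RR^r$, see \cite[corollary 5.5]{AHR16}.) For a
morphism $F:Z\to\RR^r$ from an $l$-dimensional cycle, one puts
$F^*C\cdot Z=(h_1\circ F)\cdots(h_l\circ F)\cdot Z$ and extends linearly. Then
\begin{equation}\label{recession}
  \deg(F^*C\cdot Z)=\deg(C\cdot F_*Z)=\deg(\delta(C)\cdot F_*Z),
\end{equation}
where $\delta(C)$ is the recession fan cycle of $C$. The first equality is the
projection formula of \cite{AR10}. The second holds because a cycle is
numerically equivalent to its recession fan cycle \cite[theorem 5.7]{AHR16}.

\subsection{Models}

\begin{definition}\label{model}
  A \emph{model} of an $m$-dimensional fan $\Sigma$ is a smooth projective
  $m$-dimensional variety $Y$ with a simple normal crossing divisor whose
  components $D_u$ are indexed by the generators of $\Sigma$, subject to two
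  conditions. For a function $\varphi$ on $\Sigma$ write
  $D(\varphi)=\sum_u\varphi(u)D_u$.
  \begin{enumerate}
    \item[(a)]
      An intersection $D_{u_1}\cap\dots\cap D_{u_l}$ is non-empty if and only
      if $u_1,\dots,u_l$ are the generators of a cone $\sigma\in\Sigma$. It
      is then irreducible, and we call it $D_\sigma$ (with $D_{\{0\}}=Y$).
    \item[(b)]
      For each linear form $\ell$, the class of $D(\ell)$ in $A^1(Y)$ is zero.
  \end{enumerate}
\end{definition}

A smooth projective toric variety is a model of its fan, since for integral
$\ell$ the character $\chi^\ell$ has divisor $D(\ell)$. A product of models
is a model of the product fan.

\begin{lemma}[Weights are intersection numbers]\label{weights}
  Let $Y$ be a model of $\Sigma$ and let $\varphi_1,\dots,\varphi_l$ be
  functions on $\Sigma$. The weight of a cone $\sigma$ of dimension $m-l$ in
  $\varphi_1\cdots\varphi_l\cdot\Sigma$ is
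  \[
    \int_Y D(\varphi_1)\cdots D(\varphi_l)\cdot D_\sigma .
  \]
  In particular,
  $\deg(\varphi_1\cdots\varphi_m\cdot\Sigma)
   =\int_Y D(\varphi_1)\cdots D(\varphi_m)$.
\end{lemma}

\begin{proof}
  For $l=0$, $D_\sigma$ is a point and both numbers are $1$. Let $l>0$. By
  (b), neither number changes if we add a linear form to $\varphi_1$, so we
  may assume $\varphi_1|_\sigma=0$. Then (a) and transversality give
  \[
    D(\varphi_1)\cdot D_\sigma
    =\sum_u\varphi_1(u)\,D_{\langle\sigma,u\rangle},
  \]
  with $u$ as in \eqref{product}. Multiply by $D(\varphi_2)\cdots
  D(\varphi_l)$, apply the induction hypothesis and compare with
  \eqref{product}.
\end{proof}

The subdivision procedure in the next lemma is the one used for toric
varieties by De Concini and Procesi \cite{DP85}.

\begin{lemma}[Subdivisions]\label{subdivision}
  Let $Y$ be a model of $\Sigma$, and let finitely many functions on $\Sigma$
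  be given. There is a subdivision $\Sigma'$ such that each of these functions
  is, on each cone of $\Sigma'$, either non-negative or non-positive, and such
  that $\Sigma'$ has a model $Y'$ with a morphism $b:Y'\to Y$ of the following
  kind: $b$ is an isomorphism over $Y\setminus\bigcup_uD_u$, and
  $b^*D(\varphi)=D(\varphi)$ as divisors for every function $\varphi$ on
  $\Sigma$.
\end{lemma}

\begin{proof}
  Consider first the star subdivision at $w=u+u'$, where $\langle u,u'\rangle$
  is a two-dimensional cone. Its cones are the $\sigma\in\Sigma$ which do not
  contain both $u$ and $u'$, and the cones $\langle\sigma,w\rangle$ for those
  of them with $\langle\sigma,u,u'\rangle\in\Sigma$. Let $b$ be the blow-up
  of $D_u\cap D_{u'}$. Assign the exceptional divisor to $w$ and the strict
  transforms to the old generators. These divisors have simple normal
  crossings, and those of $u$ and $u'$ are now disjoint. For $\sigma$ as
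  above, the new $D_\sigma$ is the blow-up of the old one along
  $D_\sigma\cap D_u\cap D_{u'}$, and it meets $D_w$ in the preimage of this
  centre. This gives (a). The coefficient of $D_w$ in $b^*D(\varphi)$ is
  $\varphi(u)+\varphi(u')=\varphi(w)$. Hence $b^*D(\varphi)=D(\varphi)$, which
  also gives (b).

  Now let $\varphi$ be one of the given functions, scaled to be integral on
  the generators. Call $\langle u,u'\rangle$ \emph{bad} if
  $\varphi(u)>0>\varphi(u')$, and call $\varphi(u)-\varphi(u')$ its size.
  Subdivide a bad cone of maximal size as above. We have
  $\varphi(u)>\varphi(w)>\varphi(u')$. So a new bad cone $\langle w,t\rangle$
  is smaller than the old bad cone $\langle u,t\rangle$ if $\varphi(t)<0$, and
  smaller than the old bad cone $\langle t,u'\rangle$ if $\varphi(t)>0$.
  Thus either the maximal size drops or fewer bad cones attain it. After
  finitely many steps no bad cone is left, and $\varphi$ does not change sign
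  on any cone. Further subdivisions preserve this, so we can treat the given
  functions one after another.
\end{proof}

\section{Divisors on the space of abstract curves}\label{abstractcurves}

Let $S$ be a set of $N\geq3$ labels, and let $I|J$ run through its unordered
partitions with $|I|,|J|\geq2$. We recall the two moduli spaces of rational
$S$-marked curves.

The tropical space $\calM_S$ of metric trees is a fan of dimension $N-3$, see
\cite[section 3]{GKM09}. It lies in the quotient of $\RR^{\binom N2}$, with
coordinates $d_{ij}$, by the vectors of the form $(s_i+s_j)_{ij}$. Its
generators $V_{I|J}$ are the trees with a single bounded edge, of length one.
Thus $d_{ij}(V_{I|J})$ is $1$ if $I|J$ separates $i$ from $j$, and $0$
otherwise. A set of generators spans a cone if and only if the partitions are
those defined by the bounded edges of a tree, and the edge lengths are lattice
coordinates on this cone. The tropical Psi-function of \cite{KM09}, normalized
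as in \cite{Rau16}, is given by
\[
  \psit_k(V_{I|J})=\binom{|I|}{2}\Big/\binom{N-1}{2}
  \qquad\text{for }k\in J.
\]

The space $\Mbar_{0,S}$ of stable curves is smooth and projective of dimension
$N-3$. Its boundary is a simple normal crossing divisor with components
$D_{I|J}$, whose non-empty intersections are irreducible and indexed by the
same trees. The class $\bar\psi_k$ of the cotangent line at the marked point
$x_k$ satisfies
\begin{equation}\label{psiboundary}
  \bar\psi_k=\sum_{i,j\in I,\;k\in J}D_{I|J}
\end{equation}
for any three distinct labels $i,j,k$. For these facts see \cite{Kn83} and
\cite[chapter XVII, section 7]{ACG11}.

\begin{lemma}\label{abstractmodel}
  $\Mbar_{0,S}$ is a model of $\calM_S$, and $D(\psit_k)$ has class
  $\bar\psi_k$.
\end{lemma}

\begin{proof}
  Condition (a) was just recalled. By \eqref{psiboundary}, applied with a
  fixed third label, the sum of all $D_{I|J}$ which separate $i$ from $j$ has
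  class $\bar\psi_i+\bar\psi_j$. A linear form on the quotient is a sum
  $\ell=\sum_{\{i,j\}}c_{ij}d_{ij}$ with $\sum_{j\neq i}c_{ij}=0$ for all $i$.
  So $D(\ell)$ has class $\sum_{\{i,j\}}c_{ij}(\bar\psi_i+\bar\psi_j)=0$, which
  is (b). The last claim is the average of \eqref{psiboundary} over all pairs
  $\{i,j\}\subseteq S\setminus\{k\}$.
\end{proof}

\section{Divisors on the space of parametrized curves}\label{parametrized}

In this section $X$ is any smooth projective toric variety, with torus $T$ and
fan $\Theta$ in $\RR^r$. We write every tropical invariant with directions in
$\Theta$ as an integral over a blow-up of $\Mbar_{0,S}\times X$.

\subsection{The tropical invariants}

A cycle $C$ in $\RR^r$ is \emph{$\Theta$-directional} if $\delta(C)$ is
supported on the cones $\theta\in\Theta$ of dimension $\dim C$. By \cite{FS97}
there is then a unique class $\gamma\in A^{\codim C}(X)$ with
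$\int_X\gamma\cdot D_\theta=\omega_{\delta(C)}(\theta)$ for all these cones.
It is called the class \emph{associated} to $C$.

Fix a \emph{degree} $\Delta$, by which we mean a finite set of labels $j$
together with generators $v_j$ of $\Theta$ such that $\sum_jv_j=0$. It may be
empty. If the generator $u$ occurs $d_u$ times, then $\Delta!=\prod_ud_u!$, and
the associated curve class $\beta$ is defined by $\beta\cdot D_u=d_u$. Put
\[
  S=\{1,\dots,n\}\sqcup\Delta,\qquad N=|S|,\qquad m=N-3+r.
\]
As required for the tropical moduli space, we have $n\geq1$ and $N\geq3$.

The space $\Mlab$ parametrizes maps from $S$-marked metric trees to $\RR^r$
which are balanced, contract the leaves $1,\dots,n$ and have direction $v_j$
on the leaf $j\in\Delta$. For $1\leq k\leq n$, let $\ev_k$ be the position of
the leaf $k$. The tree and $\ev_1$ identify $\Mlab$ with $\calM_S\times\RR^r$
\cite[section 4]{GKM09}, and we give it the fan structure
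$\Sigma_0=\calM_S\times\Theta$. The maps $\ev_k$ are linear on its cones. If we
name the parts of $I|J$ so that $1\in J$, balancing gives
\begin{equation}\label{tropicalev}
  \ev_k(0,u)=u,\qquad
  \ev_k(V_{I|J},0)=
  \begin{cases}
    \sum_{j\in I\cap\Delta}v_j&\text{if }k\in I,\\
    0&\text{if }k\in J.
  \end{cases}
\end{equation}
For cycles $C_k$ and integers $a_k\geq0$ with $\sum_k(a_k+\codim C_k)=m$, the
tropical invariant is
\[
  \langle\tau_{a_1}(C_1)\cdots\tau_{a_n}(C_n)\rangle_\Delta^{\RR^r}
  =\deg\Big(\prod_{k=1}^n(\psit_k)^{a_k}\,\ev_k^*C_k\cdot\Sigma_0\Big).
\]

\subsection{Evaluation maps}

By lemma \ref{abstractmodel}, $Y_0=\Mbar_{0,S}\times X$ is a model of
$\Sigma_0$. The complement of its boundary is $U=M_{0,S}\times T$. As in
\cite{Gr16,Ran17}, $U$ parametrizes the maps $f:\PP^1\to X$ with distinct
marked points $(x_i)_{i\in S}$ such that
\begin{equation}\label{contact}
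  f^*D_u=\sum_{j\in\Delta,\;v_j=u}x_j
  \qquad\text{for all generators $u$ of $\Theta$}.
\end{equation}
Indeed, let $z$ be a coordinate on $\PP^1$ with finite values $z_i$ at the
$x_i$, and put $t=f(x_1)\in T$. Condition \eqref{contact} prescribes the
divisor of $\chi^\ell\circ f$ for each integral linear form $\ell$, so
\begin{equation}\label{map}
  \chi^\ell(f(z))=\chi^\ell(t)\prod_{j\in\Delta}
  \Big(\frac{z-z_j}{z_1-z_j}\Big)^{\ell(v_j)}.
\end{equation}
Conversely, \eqref{map} defines a family of maps over $U$ which satisfy
\eqref{contact}. To see this near $x_j$, use the toric chart $\CC^r$ of a
maximal cone containing $v_j$: the coordinate which defines $D_{v_j}$ vanishes
simply at $x_j$, and the others are units. By \eqref{contact} these maps have
class $\beta$. For $1\leq k\leq n$ let $e_k:U\to T$ be the evaluation
$f\mapsto f(x_k)$.

\begin{lemma}\label{evaluation}
  There are a subdivision $\Sigma$ of $\Sigma_0$ and a model $Y\to Y_0$ of
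  $\Sigma$ as in lemma \ref{subdivision} such that each $e_k$ extends to a
  morphism $Y\to X$, and such that for each function $h$ on $\Theta$ the
  composite $h\circ\ev_k$ is a function on $\Sigma$ with
  \[
    e_k^*D(h)=D(h\circ\ev_k).
  \]
\end{lemma}

\begin{proof}
  We first show that on $Y_0$, for every integral linear form $\ell$,
  \begin{equation}\label{orders}
    \divisor(\chi^\ell\circ e_k)=D(\ell\circ\ev_k).
  \end{equation}
  The function $\chi^\ell\circ e_k$ is \eqref{map} at $z=z_k$. It is a unit on
  $U$ and has order $\ell(u)$ along $\Mbar_{0,S}\times D_u$. Near a general
  point of $D_{I|J}$, where $1\in J$, the standard smoothing of the node has
  $z_i=\varepsilon\zeta_i$ for $i\in I$ and $z_j=\zeta_j$ for $j\in J$. Here
  $\varepsilon$ is a local equation of $D_{I|J}$, and the $\zeta_i$, $i\in S$,
  and their differences are units. So $z_i-z_j$ has order $1$ if $i,j\in I$ and
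  order $0$ otherwise. Hence the order of $\chi^\ell\circ e_k$ is
  $\sum_{j\in I\cap\Delta}\ell(v_j)$ if $k\in I$ and $0$ if $k\in J$. By
  \eqref{tropicalev} this proves \eqref{orders}.

  Each maximal cone $\theta\in\Theta$ has the form
  $\{\ell_1,\dots,\ell_r\geq0\}$, where the $\chi^{\ell_i}$ are the coordinates
  of its chart $X_\theta\cong\CC^r$. Apply lemma \ref{subdivision} to the
  functions $\ell_i\circ\ev_k$, for all $\theta$, $i$ and $k$, to obtain
  $\Sigma$ and $Y$. Equation \eqref{orders} remains true on $Y$. If $\ev_k$
  maps a relative interior point of $\sigma\in\Sigma$ to $\theta$, then it maps
  all of $\sigma$ to $\theta$, because no $\ell_i\circ\ev_k$ changes sign on
  $\sigma$. In particular $h\circ\ev_k$ is linear on $\sigma$.

  Given $y\in Y$, let $\sigma$ be spanned by the generators whose divisors
  contain $y$, and choose $\theta\supseteq\ev_k(\sigma)$. By \eqref{orders} the
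  functions $\chi^{\ell_i}\circ e_k$ have no poles near $y$, so $e_k$ extends
  there to a morphism to $X_\theta$. Let $\ell$ be the linear form which
  agrees with $h$ on $\theta$. Then near $y$ we have
  $e_k^*D(h)=e_k^*D(\ell)=D(\ell\circ\ev_k)=D(h\circ\ev_k)$.
\end{proof}

From now on we fix such a $Y$, and we omit pull-backs of Psi-classes from the
notation.

\begin{proposition}\label{tropicalintegral}
  If $C_1,\dots,C_n$ are $\Theta$-directional with associated classes
  $\gamma_1,\dots,\gamma_n$, then
  \[
    \langle\tau_{a_1}(C_1)\cdots\tau_{a_n}(C_n)\rangle_\Delta^{\RR^r}
    =\int_Y\prod_{k=1}^n\bar\psi_k^{a_k}\,e_k^*\gamma_k .
  \]
\end{proposition}

\begin{proof}
  By \eqref{recession}, the left side depends only on the classes $\gamma_k$
  and is additive in each of them. The integral Chow ring of $X$ is generated
  by the $D_u$ \cite[section 5.2]{Fu93}, so we may assume that each $\gamma_k$
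  is a product $D(h_1)\cdots D(h_l)$ for integral functions $h_i$ on $\Theta$.
  By lemma \ref{weights} for the model $X$, we may then take
  $C_k=h_1\cdots h_l\cdot\RR^r$. Now the left side is the degree of a product
  of functions $\psit_k$ and $h_i\circ\ev_k$ on $\Sigma$. By lemmas
  \ref{abstractmodel} and \ref{evaluation}, their divisors have the classes
  $\bar\psi_k$ and $e_k^*D(h_i)$. The claim is therefore lemma \ref{weights}
  for the model $Y$.
\end{proof}

\section{Comparison to the classical invariants}\label{comparison}

It remains to move the integral from $Y$ to the space of stable maps.

\subsection{Cotangent lines}

Stable maps form proper Deligne--Mumford stacks, and there are morphisms
\[
  \Mbar_{0,S}\longleftarrow\Mbar_{0,S}(X,\beta)
  \longrightarrow\Mbar_{0,n}(X,\beta)
\]
which forget the map and the points $x_j$, $j\in\Delta$, respectively. Each
comes with a morphism of universal curves which contracts the components that
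have become unstable \cite{BM96}. We use the intersection theory of
\cite{Vi89} on these stacks. Let $\psi_k$ be the class of the cotangent line at
$x_k$ on $\Mbar_{0,n}(X,\beta)$.

The family \eqref{map} defines a morphism $U\to\Mbar_{0,S}(X,\beta)$. Let
\[
  W\subseteq Y\times\Mbar_{0,S}(X,\beta)
\]
be the reduced closure of its graph. It has a birational morphism to $Y$ and a
morphism $q$ to $\Mbar_{0,n}(X,\beta)$. As $U$ is dense in $W$, the two factors
induce the same map $W\to\Mbar_{0,S}$, and $e_k=f(x_k)$ on all of $W$. For the
same reason $f(x_j)\in D_{v_j}$ on all of $W$ for $j\in\Delta$.

\begin{lemma}\label{cotangent}
  Let $1\leq k\leq n$. Over the open substack $e_k^{-1}(T)\subseteq W$, the
  cotangent line bundles at $x_k$ pulled back from $\Mbar_{0,S}$ and from
  $\Mbar_{0,n}(X,\beta)$ are isomorphic.
\end{lemma}

\begin{proof}
  Let $(C,(x_i)_{i\in S},f)$ be the stable map at a point of $W$ with
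  $f(x_k)\in T$, and let $c:C\to C'$ be either of the two contractions. We
  show that the fibre $E=c^{-1}(c(x_k))$ is a point. Then $c$ is an isomorphism
  near $x_k$, so the differentials of the two universal contractions identify
  both bundles with the cotangent line bundle of $\Mbar_{0,S}(X,\beta)$ over
  $e_k^{-1}(T)$.

  Suppose that $E$ is not a point. As $c(x_k)$ is a smooth point of $C'$, the
  fibre $E$ is a tree of $s\geq1$ components which meets the rest of $C$ in
  one node. We claim that
  \begin{center}
    \emph{$f$ is constant on $E$, and $x_k$ is the only marked point on $E$.}
  \end{center}
  This is a contradiction: the components of $E$ then have $2(s-1)+2=2s$
  special points in total, whereas stability of $f$ requires at least $3s$.

  \emph{Forgetting the points of $\Delta$.} Here $f$ factors through $c$, so
  it maps $E$ to the point $f(x_k)\in T$. Thus $E$ contains no $x_j$ with
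  $j\in\Delta$. The points $x_1,\dots,x_n$ stay distinct in $C'$, and the claim
  follows.

  \emph{Forgetting the map.} Here all marked points stay distinct in $C'$, so
  we only have to show that $f$ is constant on $E$. Choose a germ $(B,0)$ of a
  smooth curve, with parameter $\varepsilon$, and a map $B\to W$ which sends
  $0$ to our point and $B\setminus\{0\}$ to $U$. Then $c$ extends to a morphism
  $\calC\to\calC'$ of families over $B$ which is an isomorphism over
  $B\setminus\{0\}$. Consider the rational map $f'=f\circ c^{-1}$ on $\calC'$.
  Near $c(x_k)$ the family $\calC'$ is smooth over $B$ and does not meet the
  sections $x_j$, $j\in\Delta$. So by \eqref{contact}, each $\chi^\ell\circ f'$
  is there a unit times a power of $\varepsilon$. Restricting to the section
  $x_k$ and using $f(x_k)\in T$ shows that the exponent is zero. Hence $f'$ is
  a morphism near $c(x_k)$, and $f=f'\circ c$ is constant on $E$.
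\end{proof}

\subsection{Equality of the invariants}

Let $X$ now be a product of projective spaces. Then $X$ is convex. Hence
$\Mbar_{0,n}(X,\beta)$ is smooth of the expected dimension
$r+\sum_ud_u+n-3=m$, and the maps with domain $\PP^1$ are dense in it
\cite[theorems 2 and 3]{FP97}. The classical invariants are
\[
  \langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)\rangle_\beta^X
  =\int_{\Mbar_{0,n}(X,\beta)}\prod_{k=1}^n\psi_k^{a_k}\,e_k^*\gamma_k,
\]
where $e_k$ again denotes evaluation at $x_k$.

\begin{theorem}\label{main}
  Suppose that
  \begin{itemize}
    \item
      $X$ is a product of projective spaces, such as $\PP^1$, $\PP^2$ or
      $\PP^1\times\PP^1$, with fan $\Theta$ in $\RR^r$,
    \item
      $\Delta$ is a degree consisting of primitive generators of rays of
      $\Theta$, with associated class $\beta$,
    \item
      $C_1,\dots,C_n$ are $\Theta$-directional cycles with associated classes
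      $\gamma_1,\dots,\gamma_n$,
    \item
      $a_1,\dots,a_n\geq0$ satisfy the dimension condition
      $\sum_k(a_k+\codim C_k)=m$, and $a_k=0$ whenever $\dim C_k>0$.
  \end{itemize}
  Then
  \[
    \frac{1}{\Delta!}
    \langle\tau_{a_1}(C_1)\cdots\tau_{a_n}(C_n)\rangle_\Delta^{\RR^r}
    =\langle\tau_{a_1}(\gamma_1)\cdots\tau_{a_n}(\gamma_n)\rangle_\beta^X .
  \]
\end{theorem}

\begin{proof}
  By proposition \ref{tropicalintegral} and since $W\to Y$ is birational, the
  tropical invariant equals $\int_W\prod_k\bar\psi_k^{a_k}e_k^*\gamma_k$. If
  $a_k>0$, then $\gamma_k$ is a multiple of the class of a point $p$, which we
  choose in $T$. The product of $e_k^*[p]$ with any cycle class on $W$ is the
  push-forward of a class on the closed substack $e_k^{-1}(p)$. There
  $\bar\psi_k$ and $\psi_k$ agree by lemma \ref{cotangent}. We may thus replace
  $\bar\psi_k$ by $\psi_k$, one index at a time, and obtain
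  \[
    \langle\tau_{a_1}(C_1)\cdots\tau_{a_n}(C_n)\rangle_\Delta^{\RR^r}
    =\int_Wq^*\Big(\prod_{k=1}^n\psi_k^{a_k}\,e_k^*\gamma_k\Big).
  \]

  By the projection formula it remains to show
  $q_*[W]=\Delta!\,[\Mbar_{0,n}(X,\beta)]$. Both stacks have pure dimension
  $m$, and $W\setminus U$ has smaller dimension. So we have to count the
  preimages in $U$ of a general point $(\PP^1,x_1,\dots,x_n,f)$ of any
  component of the target. The map $f$ is given by one binary form of degree
  $d_u$ for each homogeneous coordinate of $X$, that is, for each generator
  $u$. For general $f$ these forms are non-zero, and their zeros are simple,
  pairwise distinct and different from $x_1,\dots,x_n$. By \eqref{contact}, a
  preimage in $U$ is a labelling, for every $u$, of the $d_u$ points of
  $f^*D_u$ by the set $\{j\in\Delta:v_j=u\}$. There are $\prod_ud_u!=\Delta!$
  such labellings.
\end{proof}

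\begin{remark}[The two hypotheses]
  The assumption on $X$ served only to show that $U$ dominates the space of
  stable maps. For any smooth projective toric variety, the same proof
  identifies the left side of theorem \ref{main} with the integral of
  $\prod_k\psi_k^{a_k}e_k^*\gamma_k$ over the closure of $q(U)$.

  The assumption on the $a_k$ served only to stay inside $e_k^{-1}(T)$, and it
  is known that it cannot be dropped (see \cite{Rau16} and
  \cite[example 5.5]{MaRu20}). For lines in $\PP^2$ and a point $P$,
  proposition \ref{tropicalintegral} gives
  $\langle\tau_1(P)\tau_1(\RR^2)\rangle_\Delta^{\RR^2}
   =\int_{\Mbar_{0,5}}\bar\psi_1\bar\psi_2=2$,
  while the classical invariant is $-1$.
\end{remark}

\end{document}
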